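\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{note}[definition]{Note}
\newtheorem{problem}[definition]{Problem}

\begin{document}
\title{\bf Tridiagonal pairs, alternating elements,\\ and a binomial formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tridiagonal pair of $q$-Serre type turns its underlying vector space $V$ into a module for the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$. It also determines six direct sum decompositions of $V$. Terwilliger proved that on each of these, an alternating element of $U^+_q$ is block diagonal, bidiagonal, or tridiagonal, and he determined which case applies. We give a short proof of this theorem that uses no commutation relations for the alternating elements. Instead we view an element of $U^+_q$ as a linear combination of words in $x,y$, and evaluate it on $V$ by a binomial formula that cuts each word in two. The theorem comes down to the fact that, along an alternating word, the running count of $x$'s minus $y$'s takes only two values. The same argument bounds the action of every element of $U^+_q$ on the six decompositions.
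\end{abstract}

\section{Introduction}
We start with an observation about words in two letters $x,y$. Define the {\it height} of a word to be the number of $x$'s minus the number of $y$'s. For $k\geq 0$ consider the words
\begin{align}\label{eq:alt}
W_{-k}=(xy)^kx,\qquad W_{k+1}=(yx)^ky,\qquad G_{k+1}=(yx)^{k+1},\qquad \tilde G_{k+1}=(xy)^{k+1}.
\end{align}
The prefixes of such a word have heights $0,1$ if it begins with $x$, and $0,-1$ if it begins with $y$. The last letter governs the suffixes in the same way.
\medskip

\noindent Rosso \cite{rosso} embedded the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$ in a $q$-shuffle algebra, which has the words as a basis. The {\it alternating elements} of $U^+_q$, introduced by Terwilliger \cite{alt}, are the preimages of the words \eqref{eq:alt}. A tridiagonal pair $A,A^*$ of $q$-Serre type on a vector space $V$ gives an action of $U^+_q$ on $V$, along with six decompositions of $V$. In \cite[Theorems~9.8, 9.9]{ter} Terwilliger described how each of the four kinds of alternating elements acts on each of the six decompositions.
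\medskip

\noindent The proof in \cite{ter} rests on the commutation relations in \cite[Propositions~5.7, 5.10]{alt}, which are obtained from tables of $q$-shuffle products and an induction. From these relations eight iterated commutator identities are derived \cite[Proposition~8.10]{ter}. Each identity is evaluated on the eigenspaces of $A$ or $A^*$, and flags are used to reach the other decompositions. Lee \cite{lee} recently obtained a version for $q=1$, also by way of iterated commutator identities. We know of no other proof.
\medskip

\noindent Our purpose is to deduce the theorem from the opening observation. For two of the six decompositions we write $A=R+K$ and $A^*=L+K^*$, where $R$ raises, $L$ lowers, and $K,K^*$ are block diagonal. The summands $q$-commute, so there is a binomial formula. For the first decomposition and an alternating word $w$ it reads
\begin{align*}
w(A,A^*)=\sum_{w=w'w''}w'(R,L)\,w''(K,K^*),
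\end{align*}
where each word is evaluated as an element of $U^+_q$. A term on the right shifts the decomposition by the height of the prefix $w'$, so $w$ is block bidiagonal. For the second decomposition, suffixes replace prefixes. These two decompositions control the other four. No alternating element is ever multiplied or commuted with anything, and all four kinds are treated at once. Indeed the argument applies to every element of $U^+_q$; see Proposition \ref{prop:band}. Terwilliger's theorem is recovered in full as Theorem \ref{thm:main}. We do not revisit the two special cases studied in \cite[Sections~10, 11]{ter}.
\medskip

\noindent We comment on the origin of our tools. The binomial formula is an operator version of the familiar compatibility between the $q$-shuffle product and deconcatenation \cite{green,rosso}; for a single letter it is the classical formula for $q$-commuting variables \cite[Proposition~2.1]{koo}. The maps $R,L$ and their $q$-Serre relations are due to Ito, Tanabe, and Terwilliger \cite{itt}. Our two preferred decompositions are the weight space decompositions found by Ito and Terwilliger \cite{it}, and the use of flags to move between decompositions follows \cite{ter}. In related work, Baseilhac \cite[Section~3]{bas} used $L$-operators to factor the matrix of alternating generating functions and to obtain a coaction. What we add is the use of the binomial formula to read off the action from heights. The only result we take without proof is Rosso's embedding theorem, which is already needed to define the alternating elements.
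\medskip

\noindent Here is the plan of the paper. Section 2 fixes notation. Sections 3 and 4 review the objects that appear in the theorem. The proof occupies Sections 5 and 6. Section 7 poses a problem.

\section{Preliminaries}
Write $\mathbb N=\{0,1,2,\ldots\}$. We work over an arbitrary field $\mathbb F$. Algebras are associative with identity, and homomorphisms preserve the identity. Fix a nonzero $b\in\mathbb F$ that is not a root of unity, and let $q$ be a square root of $b$ in the algebraic closure of $\mathbb F$. Fix a vector space $V$ of finite positive dimension.
\medskip

\noindent For elements $X,Y$ of an algebra and $c\in \mathbb F$, put $[X,Y]_c=cXY-YX$ and
\begin{align*}
S(X,Y)=X^3Y-(b+1+b^{-1})(X^2YX-XYX^2)-YX^3.
\end{align*}
The {\it $q$-Serre relations} for $X,Y$ are $S(X,Y)=0=S(Y,X)$. The three linear maps $Y\mapsto[X,Y]_c$ with $c=1,b,b^{-1}$ commute, and their product is $Y\mapsto S(X,Y)$. Therefore
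\begin{align}\label{eq:S0}
S(X,Y)=0\quad\mbox{if $X$ commutes with $[X,Y]_b$ or with $[X,Y]_{b^{-1}}$}.
\end{align}
A {\it decomposition} of $V$ is a sequence $\{\mathcal V_i\}_{i=0}^d$ of nonzero subspaces with $V=\mathcal V_0\oplus\cdots\oplus\mathcal V_d$. We set $\mathcal V_i=0$ for all other integers $i$. A map $\psi\in{\rm End}(V)$ has {\it degree $n$} for this decomposition if $\psi\mathcal V_i\subseteq\mathcal V_{i+n}$ for all $i$. This gives a $\mathbb Z$-grading of the algebra ${\rm End}(V)$.

\section{Tridiagonal systems, decompositions, and flags}
The material in this section is known. Proofs are included to keep the paper self-contained.

\begin{definition}\label{def:td}\rm (See \cite[Definitions~1.1, 2.1]{itt}.) Let $A,A^*\in{\rm End}(V)$ be diagonalizable. Let $\{E_i\}_{i=0}^d$ and $\{E^*_i\}_{i=0}^\delta$ be orderings of the projections onto the eigenspaces of $A$ and $A^*$, with corresponding eigenvalues $\{\theta_i\}_{i=0}^d$ and $\{\theta^*_i\}_{i=0}^\delta$. These data form a {\it tridiagonal system} (or {\it TD system}), and $A,A^*$ is a {\it tridiagonal pair}, provided that
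\begin{enumerate}
\item[(i)] $E_iA^*E_j=0$ and $E^*_iAE^*_j=0$ whenever $|i-j|>1$;
\item[(ii)] the only subspaces invariant under both $A$ and $A^*$ are $0$ and $V$.
\end{enumerate}
\end{definition}

\noindent Fix a TD system $\Phi$ as above. It has four flags, named by the symbols in $\Omega=\{0,D,0^*,D^*\}$. For $u\in\Omega$ the following table defines subspaces $F^u_i$ $(i\in\mathbb Z)$ and a matching order $\theta^u_0,\theta^u_1,\ldots$ of the eigenvalues.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
u&0&D&0^*&D^*\\ \hline\hline
F^u_i&\sum_{j\leq i}E_jV&\sum_{j\geq d-i}E_jV&\sum_{j\leq i}E^*_jV&\sum_{j\geq\delta-i}E^*_jV\\
\theta^u_i&\theta_i&\theta_{d-i}&\theta^*_i&\theta^*_{\delta-i}
\end{array}
\]

\begin{lemma}\label{lem:split} {\rm (See \cite[Section~4]{itt}.)} We have $d=\delta$. For distinct $u,v\in\Omega$ the subspaces $\mathcal V_i=F^u_i\cap F^v_{d-i}$ $(0\leq i\leq d)$ form a decomposition of $V$, denoted $[u,v]$, and
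\begin{align}\label{eq:sums}
F^u_i=\sum_{j\leq i}\mathcal V_j,\qquad\qquad F^v_{d-i}=\sum_{j\geq i}\mathcal V_j\qquad\qquad(i\in\mathbb Z).
\end{align}
If $u\in\{0^*,D^*\}$ and $v\in\{0,D\}$, then
\begin{align}\label{eq:split}
(A-\theta^v_{d-i}I)\mathcal V_i\subseteq\mathcal V_{i+1},\qquad (A^*-\theta^u_iI)\mathcal V_i\subseteq\mathcal V_{i-1}\qquad(0\leq i\leq d).
\end{align}
\end{lemma}
\begin{proof} Take $u\in\{0^*,D^*\}$ and $v\in\{0,D\}$. Let $N$ be the least integer for which some $F^u_i\cap F^v_{N-i}$ is nonzero, and for the moment call these intersections $\mathcal V_i$. Then $0\leq N\leq\min(d,\delta)$, and $\mathcal V_i=0$ unless $0\leq i\leq N$. For such $i$ the map $A-\theta^v_{N-i}I$ sends $F^u_i$ into $F^u_{i+1}$ and $F^v_{N-i}$ into $F^v_{N-i-1}$, hence $\mathcal V_i$ into $\mathcal V_{i+1}$. Likewise $A^*-\theta^u_iI$ sends $\mathcal V_i$ into $\mathcal V_{i-1}$. So $\sum_i\mathcal V_i=V$ by Definition \ref{def:td}(ii). This sum lies in $F^u_N\cap F^v_N$, which forces $N=d=\delta$ and gives \eqref{eq:split}. In the inclusions
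\begin{align*}
\sum_{j<i}\mathcal V_j\subseteq F^u_{i-1},\qquad\qquad\sum_{j\geq i}\mathcal V_j\subseteq F^v_{d-i}
\end{align*}
the left sides together span $V$, while the right sides meet in $0$ by the choice of $N$. Hence both are equalities and the sum $\sum_i\mathcal V_i$ is direct. For $0\leq i\leq d$ we have $\mathcal V_i\neq0$ since $F^u_{i-1}\neq F^u_i$. Finally, swapping $u,v$ reverses the sequence, and $[0,D]$, $[0^*,D^*]$ are the eigenspace decompositions of $A$, $A^*$.
\end{proof}

\noindent Up to reversal there are six decompositions $[u,v]$. They are the ones in \cite[Example~4.4]{ter}, with the same names.

\begin{lemma}\label{lem:flag} {\rm (Compare \cite[Lemmas~6.3--6.6]{ter}.)} Write $[u,v]=\{\mathcal V_i\}_{i=0}^d$. For $\psi\in{\rm End}(V)$ and $r,s\in\mathbb N$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\psi\mathcal V_i\subseteq\mathcal V_{i-s}+\cdots+\mathcal V_{i+r}$ for all $i$;
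\item[\rm(ii)] $\psi F^u_i\subseteq F^u_{i+r}$ and $\psi F^v_i\subseteq F^v_{i+s}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof} By \eqref{eq:sums}, summing the inclusions in (i) gives (ii). Conversely (ii) gives $\psi\mathcal V_i\subseteq F^u_{i+r}\cap F^v_{d-i+s}$, and this intersection is $\mathcal V_{i-s}+\cdots+\mathcal V_{i+r}$ by \eqref{eq:sums}.
\end{proof}

\section{The algebra $U^+_q$ and the alternating words}
The algebra $U^+_q$ has two generators, subject only to the $q$-Serre relations. We recall its realization by words.
\medskip

\noindent Let $\mathbb V$ be the vector space with a basis consisting of the words in $x,y$, including the empty word $1$. Juxtaposition and powers of words refer to concatenation. Write $\overline w$ for the height of a word $w$, so $\overline x=1$ and $\overline y=-1$. The {\it $q$-shuffle product} $\star$ is an associative product on $\mathbb V$ with identity $1$. We only need to know that left multiplication by a letter $a$ inserts that letter in all possible places:
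\begin{align}\label{eq:insert}
a\star w=\sum_{w=w'w''}b^{\overline a\,\overline{w'}}\;w'aw''.
\end{align}
Here and below, either factor in $w=w'w''$ may be empty.

\begin{theorem}\label{thm:rosso} {\rm (See \cite[Theorem~15]{rosso}, \cite[Section~4]{alt}.)} There is an injective algebra homomorphism $U^+_q\to(\mathbb V,\star)$ that sends the two generators to $x,y$.
\end{theorem}

\noindent This statement involves only $b$ and is unaffected by extending $\mathbb F$, so it does not matter whether $q\in\mathbb F$. We identify $U^+_q$ with its image $U$. Thus $U$ is spanned by the products $a_1\star\cdots\star a_\ell$ of letters. All the words in such a product have the same height. Hence $U=\bigoplus_{n\in\mathbb Z}U_n$, where $U_n$ is spanned by the products with $\overline a_1+\cdots+\overline a_\ell=n$.

\begin{definition}\rm (See \cite[Definition~5.2]{alt}.) The {\it alternating elements} of $U$ are the words \eqref{eq:alt}, for $k\in\mathbb N$.
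\end{definition}

\noindent The recursion displayed in \cite[Section~1]{ter} is a formula for these same elements \cite[Proposition~8.2]{alt}. We will not need it.

\begin{note}\rm (See \cite[Lemma~6.5]{pt}, \cite[Section~3]{ruan}.) Commutation relations are not needed even to see that the words \eqref{eq:alt} lie in $U$. The linear map $a_1\cdots a_\ell\mapsto a_1\star\cdots\star a_\ell$ preserves length and has image $U$. By \eqref{eq:insert} it sums over all permutations of the letters, with a factor $b^{\overline a_i\overline a_j}$ for each inverted pair. Passing to inverse permutations shows that its matrix is symmetric. So $U$ is the orthogonal complement of its kernel, for the form that makes the words orthonormal. By Theorem \ref{thm:rosso} the kernel is the ideal generated by $S(x,y)$, $S(y,x)$ in the concatenation algebra. Every word occurring in this ideal contains $xx$ or $yy$, and the words \eqref{eq:alt} do not.
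\end{note}

\noindent Suppose that $X,Y\in{\rm End}(V)$ satisfy the $q$-Serre relations. We write $f\mapsto f(X,Y)$ for the homomorphism $U\to{\rm End}(V)$ that sends $x\mapsto X$ and $y\mapsto Y$. It respects $\star$ rather than concatenation. For example, $G_1(X,Y)=(bYX-XY)/(b-b^{-1})$.

\section{A binomial formula}
Let $\Delta:\mathbb V\to\mathbb V\otimes\mathbb V$ be the linear map that cuts a word in all possible places:
\begin{align*}
\Delta(w)=\sum_{w=w'w''}w'\otimes w''.
\end{align*}

\begin{proposition}\label{prop:binom} We have $\Delta(U)\subseteq U\otimes U$. Let $\varphi,\pi,\rho:U\to{\rm End}(V)$ be algebra homomorphisms such that for all letters $a,e$,
\begin{align}\label{eq:hyp}
\varphi(a)=\pi(a)+\rho(a),\qquad\qquad\rho(a)\pi(e)=b^{\overline a\,\overline e}\,\pi(e)\rho(a).
\end{align}
Then $\varphi(f)=\mu(\Delta(f))$ for all $f\in U$, where $\mu:U\otimes U\to{\rm End}(V)$ sends $g\otimes h\mapsto\pi(g)\rho(h)$.
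\end{proposition}
\begin{proof} Insert a letter $a$ into a word $w$ and then cut. The new letter lands either before or after the cut, so by \eqref{eq:insert},
\begin{align*}
\Delta(a\star w)=T_a\Delta(w),\quad\mbox{where}\quad T_a(w'\otimes w'')=(a\star w')\otimes w''+b^{\overline a\,\overline{w'}}\,w'\otimes(a\star w'').
\end{align*}
For $g\in U_n$ and $h\in U$, the linear map $T_a$ sends $g\otimes h$ to $(a\star g)\otimes h+b^{\overline an}g\otimes(a\star h)$. Hence $T_a$ preserves $U\otimes U$. By \eqref{eq:hyp} we have $b^{\overline an}\pi(g)\rho(a)=\rho(a)\pi(g)$, so
\begin{align*}
\mu\bigl(T_a(g\otimes h)\bigr)=\bigl(\pi(a)+\rho(a)\bigr)\pi(g)\rho(h)=\varphi(a)\,\mu(g\otimes h).
\end{align*}
For $f=a_1\star\cdots\star a_\ell$ it follows that $\Delta(f)=T_{a_1}\cdots T_{a_\ell}(1\otimes1)$ lies in $U\otimes U$, and that $\mu(\Delta(f))=\varphi(a_1)\cdots\varphi(a_\ell)=\varphi(f)$. Such elements $f$ span $U$.
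\end{proof}

\section{TD systems of $q$-Serre type}
In this section the TD system $\Phi$ has {\it $q$-Serre type}. As in \cite[Definition~9.1]{ter}, this means that $\theta_i=b\theta_{i-1}$ and $\theta^*_i=b^{-1}\theta^*_{i-1}$ for $1\leq i\leq d$. For $0\leq i,j\leq d$ we have
\begin{align*}
E_iS(A,A^*)E_j=(\theta_i-\theta_j)(b\theta_i-\theta_j)(b^{-1}\theta_i-\theta_j)\,E_iA^*E_j.
\end{align*}
The scalar vanishes if $|i-j|\leq1$, and $E_iA^*E_j$ vanishes otherwise. So $S(A,A^*)=0$, and in the same way $S(A^*,A)=0$. Thus $V$ is a $U$-module on which $f$ acts as $f(A,A^*)$.

\begin{lemma}\label{lem:RL} {\rm (Compare \cite[Theorem~12.2]{itt}.)} Consider the decomposition $[0^*,D]$ with $c=b$, or the decomposition $[D^*,0]$ with $c=b^{-1}$. In each case $A=R+K$ and $A^*=L+K^*$, where $R,L,K,K^*$ have degrees $1,-1,0,0$ and
\begin{align}\label{eq:KR}
KR=cRK,\qquad KL=c^{-1}LK,\qquad K^*R=c^{-1}RK^*,\qquad K^*L=cLK^*.
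\end{align}
Each of the pairs $R,L$ and $K,K^*$ satisfies the $q$-Serre relations.
\end{lemma}
\begin{proof} Let $K$ and $K^*$ act on $\mathcal V_i$ as the scalars $\theta^v_{d-i}$ and $\theta^u_i$ in \eqref{eq:split}. Then $R=A-K$ and $L=A^*-K^*$ have degrees $1$ and $-1$. When $i$ increases by one, the two scalars are multiplied by $c$ and $c^{-1}$. This gives \eqref{eq:KR}, and shows that $KK^*=K^*K$ is a scalar map. The commuting pair $K,K^*$ satisfies the $q$-Serre relations by \eqref{eq:S0}. By \eqref{eq:KR},
\begin{align*}
[A,K^*]_{c^{-1}}=(c^{-1}-1)KK^*=[A^*,K]_{c^{-1}},
\end{align*}
so $S(A,K^*)=0=S(A^*,K)$ by \eqref{eq:S0}. Since $S$ is linear in its second argument, we get $S(A,L)=0=S(A^*,R)$. The component of $S(A,L)$ of degree $2$ is $S(R,L)$, and the component of $S(A^*,R)$ of degree $-2$ is $S(L,R)$. Hence both vanish.
\end{proof}

\begin{definition}\label{def:m}\rm For $0\neq f\in U$ put
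\begin{align*}
m_{0^*}=\max\overline{w'},\qquad m_D=-\min\overline{w'},\qquad m_{D^*}=\max\overline{w''},\qquad m_0=-\min\overline{w''},
\end{align*}
where $w'$ runs over the prefixes and $w''$ over the suffixes of the words that occur in $f$. The empty prefix and suffix are included, so all four numbers are in $\mathbb N$.
\end{definition}

\begin{proposition}\label{prop:band} Let $0\neq f\in U$, let $u,v\in\Omega$ be distinct, and write $[u,v]=\{\mathcal V_i\}_{i=0}^d$. Then
\begin{align*}
f\,\mathcal V_i\subseteq\mathcal V_{i-m_v}+\cdots+\mathcal V_{i+m_u}\qquad\qquad(0\leq i\leq d).
\end{align*}
\end{proposition}
\begin{proof} Separate $\Delta(f)\in U\otimes U$ according to the heights of the two factors. This expresses $\Delta(f)$ as a sum of tensors $g\otimes h\in U_n\otimes U_{n'}$ with
\begin{align*}
-m_D\leq n\leq m_{0^*},\qquad\qquad-m_0\leq n'\leq m_{D^*}.
\end{align*}
We apply Proposition \ref{prop:binom} to the maps in Lemma \ref{lem:RL}, with $\varphi$ the evaluation at $A,A^*$. For $[0^*,D]$ let $\pi$ be evaluation at $R,L$ and let $\rho$ be evaluation at $K,K^*$. For $[D^*,0]$ make the opposite choice. In both cases \eqref{eq:hyp} holds by \eqref{eq:KR}, and we obtain
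\begin{align*}
f(A,A^*)&=\sum g(R,L)\,h(K,K^*)\qquad\mbox{for $[0^*,D]$},\\
f(A,A^*)&=\sum g(K,K^*)\,h(R,L)\qquad\mbox{for $[D^*,0]$}.
\end{align*}
A summand has degree $n$ in the first line and degree $n'$ in the second. This proves the result for these two decompositions. Between them they involve all four flags, so Lemma \ref{lem:flag} gives $fF^u_i\subseteq F^u_{i+m_u}$ for every $u\in\Omega$. The converse direction of Lemma \ref{lem:flag} now gives the result for every $[u,v]$.
\end{proof}

\noindent The main theorem is the case in which $f$ is an alternating word.

\begin{theorem}\label{thm:main} {\rm (See \cite[Theorems~9.8, 9.9]{ter}.)} Let $\Phi$ be a TD system of $q$-Serre type on $V$, and let $\{\mathcal V_i\}_{i=0}^d$ be one of its six decompositions. For $k\in\mathbb N$ and $0\leq i\leq d$, each alternating element sends $\mathcal V_i$ into the subspace shown below.
{\small
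\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\mbox{\rm decomp.}&W_{-k}&W_{k+1}&G_{k+1}&\tilde G_{k+1}\\ \hline\hline
{[0,D]}&\mathcal V_i&\mathcal V_{i-1}+\mathcal V_i+\mathcal V_{i+1}&\mathcal V_{i-1}+\mathcal V_i&\mathcal V_i+\mathcal V_{i+1}\\
{[0^*,D^*]}&\mathcal V_{i-1}+\mathcal V_i+\mathcal V_{i+1}&\mathcal V_i&\mathcal V_{i-1}+\mathcal V_i&\mathcal V_i+\mathcal V_{i+1}\\
{[0^*,0]}&\mathcal V_i+\mathcal V_{i+1}&\mathcal V_{i-1}+\mathcal V_i&\mathcal V_i&\mathcal V_{i-1}+\mathcal V_i+\mathcal V_{i+1}\\
{[0^*,D]}&\mathcal V_i+\mathcal V_{i+1}&\mathcal V_{i-1}+\mathcal V_i&\mathcal V_{i-1}+\mathcal V_i&\mathcal V_i+\mathcal V_{i+1}\\
{[D^*,0]}&\mathcal V_i+\mathcal V_{i+1}&\mathcal V_{i-1}+\mathcal V_i&\mathcal V_i+\mathcal V_{i+1}&\mathcal V_{i-1}+\mathcal V_i\\
{[D^*,D]}&\mathcal V_i+\mathcal V_{i+1}&\mathcal V_{i-1}+\mathcal V_i&\mathcal V_{i-1}+\mathcal V_i+\mathcal V_{i+1}&\mathcal V_i
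\end{array}
\]
}
\end{theorem}
\begin{proof} The heights of the prefixes and suffixes, and hence the numbers in Definition \ref{def:m}, are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cc|cccc}
\mbox{word}&\mbox{prefixes}&\mbox{suffixes}&m_0&m_D&m_{0^*}&m_{D^*}\\ \hline\hline
W_{-k}=(xy)^kx&0,\,1&0,\,1&0&0&1&1\\
W_{k+1}=(yx)^ky&0,\,-1&0,\,-1&1&1&0&0\\
G_{k+1}=(yx)^{k+1}&0,\,-1&0,\,1&0&1&0&1\\
\tilde G_{k+1}=(xy)^{k+1}&0,\,1&0,\,-1&1&0&1&0
\end{array}
\]
Substitute these values into Proposition \ref{prop:band}.
\end{proof}

\section{Directions for further research}
For a general element of $U$ the bounds in Proposition \ref{prop:band} need not be attained. For example, the word $yxxy\in U$ has $m_0=m_D=1$. Yet it commutes with $x$ \cite[Section~4]{ruan}, so it is block diagonal on $[0,D]$.

\begin{problem}\rm Given $f\in U$ and $u\in\Omega$, find the least $m\in\mathbb N$ such that $fF^u_i\subseteq F^u_{i+m}$ for all $i$ and all TD systems of $q$-Serre type.
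\end{problem}

\end{document}
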